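# Exact Photon Correlations and Non-Hermitian Phase Diagram of a Non-Markovian Photon Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the photon correlations of a cavity mode coupled to $M$ pumped molecules with arbitrary finite vibronic structure, without a Born-Markov or non-crossing approximation. An auxiliary-particle representation with positive statistics gives the second-order coherence of any linearly stable condensate with error $O(M^{-2})$, uniformly up to times exponential in $M$. For weak pumping, we prove that the entire effect of reservoir memory on the non-Hermitian phase diagram is contained in two coefficients, whose leading values we find in closed form. Memory deforms the oscillatory phase even in the equilibrium limit. Nevertheless, the critical point at which this phase ends lies exactly where the cavity loss equals the sum of the molecular pump and decay rates. We also derive the limiting photon correlations at the decondensation threshold.

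## I. Introduction

Photon condensates in dye-filled microcavities [2] undergo a non-Hermitian phase transition at which their intensity correlations change from biexponential to oscillatory [3,4]. The transition is usually described by Markovian equations [5,6], which require vibrational relaxation to be the fastest process. Bode, Kajan, Meirinhos and Kroha [1] went beyond this regime with an auxiliary-particle field theory. They found that the transition persists, and argued that condensate and laser can be connected by circumventing a critical point.

The accuracy of this picture has remained open. Reference [1] uses the non-crossing approximation, infers $g^{(2)}(t)$ from the response to a pump pulse, and takes its global phase diagram from rate equations. In a condensate of $N$ photons with coupling $g$, however, each photon line carries a factor $g^2N$, so the omitted diagrams are not suppressed by $1/M$. Mean-field theory is exact as $M\to\infty$ at fixed time [7,8] and can incorporate structured baths [9], but it misses $g^{(2)}-1$, which is of order $1/M$. Gaussian corrections for two-level lasers go back to Hepp and Lieb [10]. Recent treatments of finite $M$ either truncate correlations [11] or are numerical [12].

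In this work, we derive the long-time $g^{(2)}(t)$ of the non-Markovian model from its master equation, with an error bound, and obtain its phase diagram analytically. The method combines two known ideas: representing quantum dynamics by measurement probabilities [13], and the generator estimates used for classical mean-field processes [14]. Our observation is that these estimates do not need positive transition rates. It is enough that the distribution is positive.

## II. Methods

We consider the master equation

$$
\partial_t\rho=\mathbb L\rho=-i\Big[\delta\,a^\dagger a+g\sum_{m=1}^M(a\sigma_m^++a^\dagger\sigma_m^-),\rho\Big]+\kappa\mathcal D[a]\rho+\sum_m\mathcal L_0^{(m)}\rho ,\tag{1}
$$

where $\mathcal D[X]\rho=X\rho X^\dagger-\{X^\dagger X,\rho\}/2$, $\kappa>0$, and $G=g\sqrt M$ is fixed. Each molecule has $\ell$ states $|g,j\rangle$, $|e,j\rangle$, with $\sigma^+=\sum_j|e,j\rangle\langle g,j|$ and $P=\sigma^+\sigma^-$. Its generator is

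$$
\mathcal L_0=\mathcal V+\sum_j\big(\Gamma_\uparrow\mathcal D[|e,j\rangle\langle g,j|]+\Gamma_\downarrow\mathcal D[|g,j\rangle\langle e,j|]\big),\qquad \gamma\equiv\Gamma_\uparrow+\Gamma_\downarrow .\tag{2}
$$

The vibronic part $\mathcal V$ is any Lindblad generator whose Hamiltonian and jump operators commute with $P$. We assume that its kernel is spanned by two states $r_g$, $r_e$, each of full rank on its electronic manifold, and that all other modes decay. This includes the truncated Holstein molecule simulated in Ref. [1]. Since the vibrations are retained, their relaxation rate $\lambda$ need not exceed $\kappa$ or $G$.

With $N(t)=\operatorname{Tr}a^\dagger a\rho(t)$, the second-order coherence after a waiting time $t_w$ is

$$
g^{(2)}(t)=\frac{\operatorname{Tr}\big[a^\dagger a\,e^{t\mathbb L}\big(a\rho(t_w)a^\dagger\big)\big]}{N(t_w)N(t_w+t)} .\tag{3}
$$

Throughout, $c$ and $C$ denote positive constants independent of $M$.

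### A. Auxiliary-Particle Representation

We assign to each molecule one classical auxiliary particle, whose position is a pure state $\psi_m$. Its distribution is that of the measurement $E$, with dual operators $F$ [15]:

$$
E(d\psi)=\ell|\psi\rangle\langle\psi|\,d\psi,\qquad F_\psi=(\ell+1)|\psi\rangle\langle\psi|-\mathbb 1,\qquad X=\int\operatorname{tr}(F_\psi X)\,E(d\psi).\tag{4}
$$

Here $d\psi$ is the normalized invariant measure, and the last identity holds for every matrix $X$. The cavity is represented by its Husimi variable $\sqrt M\alpha$. Every state $\rho$ then defines a probability distribution for

$$
x=(\alpha,r),\qquad r=M^{-1}\sum_mF_{\psi_m}.
$$

We write $\langle\cdot\rangle$ for its average, so that $N=M\langle|\alpha|^2\rangle-1$.

Appendix A shows that $\partial_t\langle f\rangle=\langle\mathcal Gf\rangle$ for smooth $f(x)$ with polynomially bounded derivatives, where

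$$
\mathcal Gf=v\cdot\nabla f+\frac1M D:\nabla^2f+R_f,\qquad |R_f|\le \frac{C(1+|\alpha|)}{M^2}\sup_{|x'-x|\le C/M}|\nabla^3f(x')| .\tag{5}
$$

The drift $v$ is the mean-field flow

$$
\dot\alpha=-(i\delta+\kappa/2)\alpha-iG\operatorname{tr}\sigma^-r,\qquad \dot r=\mathcal L_\alpha r\equiv\mathcal L_0r-iG[\alpha\sigma^++\alpha^*\sigma^-,r].\tag{6}
$$

The matrix $D(x)$, given in Eq. (A2), is covariant under the $U(1)$ symmetry but need not be positive.

### B. Phase-Space Confinement

Pointwise inequalities for $\mathcal Gf$ can be averaged because the distribution is positive. This gives the following estimate, proved in Appendix B.

**Lemma.** *Let $V(x,t)$ be smooth, with bounded derivatives, and constant outside a bounded set of $x$. Suppose that $\partial_tV+v\cdot\nabla V\le-c_0<0$ wherever $|V-V_*|\le w$. Then, for large $M$,*

$$
\operatorname{Prob}_t(V\ge V_*)\le2\operatorname{Prob}_0(V>V_*-w)+C(1+t)e^{-cM}.\tag{7}
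$$

### C. Driven-Dissipative Photon-Molecule Dynamics

To remove the condensate phase, write $n=|\alpha|^2$ and $r=\varrho+\alpha\Pi+\alpha^*\Pi^\dagger$, where $\varrho$ commutes with $P$ and $\Pi=P\Pi(1-P)$. Equation (6) becomes

$$
\dot n=2n\operatorname{Re}\Lambda,\qquad \dot\Pi=(\mathcal L_0-\Lambda)\Pi-iG[\sigma^+,\varrho],\qquad \dot\varrho=\mathcal L_0\varrho+nY(\Pi),\tag{8}
$$

with

$$
\Lambda=-i\delta-\kappa/2-iG\operatorname{tr}\sigma^-\Pi,\qquad Y(\Pi)=-iG\big([\sigma^+,\Pi^\dagger]+[\sigma^-,\Pi]\big).
$$

Let $p=\operatorname{tr}P\varrho$ be the excited fraction. The total excitation density $q=n+p$ obeys

$$
\dot q=\Gamma_\uparrow-\gamma q-(\kappa-\gamma)n .\tag{9}
$$

Now linearize Eq. (6) about an empty cavity and a stationary $\varrho$. This gives a complex-linear equation $\dot u=Lu$ for $u=(\alpha,Pr(1-P))$. We call $\varrho$ *marginal* if $L$ has one simple imaginary eigenvalue $\mu$ and all its other modes decay. For any matrix $w$ commuting with $P$, define

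$$
K_w(s)=G^2\operatorname{tr}\big\{\sigma^-(s-\mathcal L_0)^{-1}[\sigma^+,w]\big\}.\tag{10}
$$

Then $\mu+i\delta+\kappa/2+K_\varrho(\mu)=0$. The eigenvector is $(1,\Pi_0)$ with $\Pi_0=-iG(\mu-\mathcal L_0)^{-1}[\sigma^+,\varrho]$, and the quasiparticle weight is $\mathcal Z=1/[1+K'_\varrho(\mu)]$.

## III. Results and Discussion

A *stable condensate* is a fixed point $(\bar n,\bar\Pi,\bar\varrho)$ of Eq. (8) with $\bar n>0$ whose Jacobian $A$ has only decaying modes. Let $y$ be the real vector of deviations from it, $e_n$ the unit vector along $n$, and $\bar D$ the matrix $D$ at the fixed point in the coordinates $y$.

**Result 1.** *Start from $|\sqrt M\alpha_0\rangle\langle\sqrt M\alpha_0|\otimes r_{\rm in}^{\otimes M}$, with $(\alpha_0,r_{\rm in})$ in the basin of a stable condensate. Uniformly for $C\ln M\le t_w\le e^{cM}$ and $0\le t\le e^{cM}$, one has $N(t_w)=M\bar n+O(1)$ and*

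$$
g^{(2)}(t)=1+\frac{\Xi(t)}M+O(M^{-2}),\qquad \Xi(t)=\frac{e_n^Te^{At}(\mathsf Ce_n-\Theta)}{\bar n^2}.\tag{11}
$$

*Here $A\mathsf C+\mathsf CA^T+2\bar D=0$ and $\Theta=(2\bar n,-\bar\Pi,0)$.*

The proof is in Appendix C. No rate is assumed small, and the matrices have dimension $\ell^2$ for every $M$. As in Refs. [1,3], we classify the phases by the two slowest eigenvalues of $A$. These can be determined for arbitrary $\kappa/\lambda$ and $G/\lambda$.

**Result 2.** *Suppose that, at $\gamma=0$ and $\kappa=\kappa_0\ge0$, the state $\varrho_p=pr_e+(1-p)r_g$ is marginal at some $p_c\in(0,1)$, with $\partial_p\operatorname{Re}\mu>0$. Near $(\kappa,\gamma,\bar n)=(\kappa_0,0,0)$ there is an analytic family of fixed points of Eq. (8), with $\Gamma_\uparrow=\gamma\bar p+\kappa\bar n$. All but two eigenvalues of $A$ have real parts below a fixed negative number. The remaining two are exactly the roots of*

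$$
(s+\gamma)(s+b_1\bar n)+(\kappa-\gamma)\,b_2\bar n=0,\tag{12}
$$

*where $b_1$ and $b_2>0$ are real-analytic in $(\kappa,\gamma,\bar n)$. For $\bar n>0$, every double root is an exceptional point. At $\gamma=\bar n=0$,*

$$
b_2=2\operatorname{Re}(\mathcal ZS),\qquad b_1=b_2+2\operatorname{Re}\Big\{\mathcal Z\Big[K_h+\kappa\Big(S'-\tfrac12\mathcal ZK_\varrho''S\Big)\Big]\Big\}.\tag{13}
$$

*Here all functions are evaluated at $s=\mu$, with $\varrho=\varrho_{p_c}$, $S=K_{r_g-r_e}$ and $h=-\mathcal V^{-1}[Y(\Pi_0)+\kappa(r_e-r_g)]$. The inverse is taken on block-diagonal matrices with traceless blocks.*

The proof is in Appendix D. The term $K_h$ describes the distortion of the vibrational state by the condensate. The derivative terms describe the delayed response of the polarization. For $\kappa\sim G^2\to0$, both coefficients reduce at leading order to the rate-equation value $2\operatorname{Re}S$, the sum of the collective absorption and emission coefficients.

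By Eq. (12), the slow relaxation is oscillatory precisely when

$$
(b_1\bar n-\gamma)^2<4(\kappa-\gamma)\,b_2\bar n .\tag{14}
$$

It is stable precisely when $\gamma+b_1\bar n>0$ and $\gamma b_1+(\kappa-\gamma)b_2>0$. For $b_1>0$, the two lines of exceptional points are

$$
\frac{b_1\bar n}{\gamma}=\big(\sqrt{1+\chi}\pm\sqrt\chi\big)^2,\qquad \chi=\frac{b_2}{b_1}\Big(\frac\kappa\gamma-1\Big).\tag{15}
$$

Near equilibrium ($\kappa_0=0$), they merge at the critical point

$$
\boxed{\ \kappa=\Gamma_\uparrow+\Gamma_\downarrow,\qquad b_1\bar n=\kappa .\ }\tag{16}
$$

The first equality is elementary for rate equations. Equation (12) shows that it is unchanged by memory, to all orders and for every molecule covered by Result 2. The reason is that Eq. (9) closes at $\kappa=\gamma$, which pins one eigenvalue to the real value $-\gamma$. At fixed small $\Gamma_\downarrow$, the critical loss is $\Gamma_\downarrow/(1-p_c)+O(\Gamma_\downarrow^2)$.

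A path with $\kappa$ slightly below $\gamma$ connects the two biexponential regions through stable condensates and meets no exceptional point. The circumvention proposed in Ref. [1] therefore holds for the non-Markovian model itself.

The shape of the oscillatory phase does depend on memory, even as $\kappa,\gamma\to0$. Consider a molecule with two vibrational states and Hamiltonian $\Delta\sigma^z\tau^z/2$, where $\tau^z$ acts on the vibration. Let collisions at rate $\lambda$ erase its optical coherence and reset the vibration to a thermal state at temperature $T$. For a condensate at the line center ($\mu=0$), Eq. (13) gives

$$
b_2=\frac{2S}{1+\zeta^2},\qquad \frac{b_1}{b_2}=1+\zeta^2\Big(1+\frac{\Delta^2}{\lambda^2}\Big),\qquad S=\frac{2G^2\lambda}{\lambda^2+\Delta^2},\qquad \zeta=\frac{S\Delta\tanh(\Delta/2T)}{\lambda^2+\Delta^2}.\tag{17}
$$

The ratio $b_2/b_1$ in Eq. (15) thus takes every value between 0 and 1 as $G$ varies, whereas rate equations always give 1. Proximity to equilibrium alone does not justify the Markov approximation.

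If $b_1<0$, the oscillations become undamped at $|b_1|\bar n=\gamma$. This provides an independent check. For resonant two-level emitters whose coherence decays at rate $\Gamma$, Eq. (13) gives

$$
b_2=\frac{8G^2}{2\Gamma+\kappa},\qquad \frac{b_1}{b_2}=\frac{2\Gamma-\kappa}{2\Gamma+\kappa}.
$$

This reproduces Haken's bad-cavity condition $\kappa>2\Gamma$ and his second threshold [16] in the limit $\gamma\ll\Gamma$. Related approximate formulas are known for lasers with dispersive mirrors [17].

Finally, we turn to decondensation, where Eq. (11) becomes singular. Suppose that $\mathcal L_0$ relaxes to a unique state $r_0$ and that $r_0$ is marginal. With $h_0=-\mathcal L_0^{-1}Y(\Pi_0)$ taken traceless, define

$$
\nu=\operatorname{Re}[\mathcal ZK_{h_0}(\mu)],\qquad D_0=2G^2|\mathcal Z|^2\operatorname{Re}\operatorname{tr}\big\{\sigma^-(\mu-\mathcal L_0)^{-1}(r_0\sigma^+)\big\}.\tag{18}
$$

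Thus $D_0$ is the emission spectrum multiplied by a Petermann-type factor [18].

**Result 3.** *Assume $\nu>0$. Let the parameters lie within $O(M^{-1/2})$ of this threshold, with $\sqrt M\operatorname{Re}\mu\to\theta$. Start from an empty cavity and $r_{\rm in}^{\otimes M}$ with $[r_{\rm in},P]=0$. If $t_w/\sqrt M\to\infty$ and $t_w\le e^{cM}$, then for each fixed $\tau\ge0$,*

$$
\frac N{\sqrt M}\to\mathbb E I,\qquad g^{(2)}(\tau\sqrt M)\to\frac{\mathbb E[I(\tau)I(0)]}{(\mathbb EI)^2}.\tag{19}
$$

*Here $I\ge0$ is the stationary solution of $dI=[2(\theta-\nu I)I+D_0]\,d\tau+\sqrt{2D_0I}\,dW$, and $D_0>0$.*

The limiting process is Risken's laser diffusion [19], and similar limits have been proved for classical systems [20]. Appendix E derives it from Eq. (1) with the exact non-Markovian coefficients. Its stationary density is proportional to $\exp[(2\theta I-\nu I^2)/D_0]$. At $\theta=0$ this gives

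$$
N\simeq\sqrt{MD_0/\pi\nu},\qquad g^{(2)}(0)\to\pi/2,
$$

and the critical slowing down found in Ref. [1] saturates at times of order $\sqrt M$. The factorization $\mathbb EI^2\approx(\mathbb EI)^2$ overestimates this photon number by $\sqrt{\pi/2}$, however large $M$ is.

## IV. Conclusion

We have obtained the second-order coherence of a non-Markovian photon condensate with a controlled error, together with the exact form of its weak-pump phase diagram. Memory changes the lines of exceptional points through two computable coefficients, but their endpoint stays on $\kappa=\Gamma_\uparrow+\Gamma_\downarrow$.

The results concern one cavity mode and exponentially long, rather than infinite, times. Result 1 requires an initial field in the basin of the condensate, so it does not describe switch-on from the vacuum. The neighborhood in Result 2 is not quantified. The joint limit $\gamma\to0$ with $N\sim\sqrt M$, which contains the grand-canonical branch observed in Ref. [3], is not covered.

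## Appendix A: Equation of Motion

Let $\hat f$ be the operator obtained by integrating $f$ against the joint measurement, so that $\langle f\rangle=\operatorname{Tr}\rho\hat f$. With $\beta=\sqrt M\alpha$, the products $a\hat f$, $\hat fa^\dagger$, $a^\dagger\hat f$ and $\hat fa$ correspond respectively to

$$
\beta f,\qquad \beta^*f,\qquad (\beta^*-\partial_\beta)f,\qquad (\beta-\partial_{\beta^*})f .
$$

By Eq. (4), a superoperator $\mathcal T$ acting on molecule $m$ moves $\psi_m$ to $\psi$ with signed weight $\operatorname{tr}[E(d\psi)\mathcal TF_m]$, where $F_m=F_{\psi_m}$. Equation (1) therefore gives the exact generator

$$
\begin{aligned}
\mathcal Gf={}&\Big[-(i\delta+\tfrac\kappa2)\alpha\partial_\alpha+\text{c.c.}+\tfrac\kappa M\partial_\alpha\partial_{\alpha^*}\Big]f\\
&+\sum_m\int\operatorname{tr}\Big\{E(d\psi)\Big[\mathcal L_\alpha F_m-\tfrac{iG}M\big(F_m\sigma^-\partial_\alpha-\sigma^+F_m\partial_{\alpha^*}\big)\Big]\Big\}\,f\Big(\alpha,\,r+\tfrac{F_\psi-F_m}M\Big).
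\end{aligned}\tag{A1}
$$

The weight for $\mathcal T$ has total mass $\operatorname{tr}\mathcal TF_m$, first moment $\int F_\psi\operatorname{tr}[E(d\psi)\mathcal TF_m]=\mathcal TF_m$, and total variation at most $C\|\mathcal T\|$. Taylor expansion thus yields the drift (6) and a remainder of the size stated in Eq. (5).

The second-order terms contain products $\operatorname{tr}(XF_m)\operatorname{tr}(X'F_m)$. Define

$$
X\star X'=\int\operatorname{tr}(XF_\psi)\operatorname{tr}(X'F_\psi)\,E(d\psi).
$$

Such a product has the same integral against $E(d\psi_m)$ as $\operatorname{tr}[(X\star X')F_m]$. The two may therefore be interchanged when they multiply a function independent of $\psi_m$. The factor $\nabla^2f$ has this property up to $O(|\nabla^3f|/M)$, and we absorb the difference into $R_f$.

In coordinates $r_i=\operatorname{tr}X_ir$, with $X_i$ a basis of traceless Hermitian matrices, the result is

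$$
\begin{aligned}
D:\nabla^2={}&\kappa\,\partial_\alpha\partial_{\alpha^*}+\sum_i\big\{-iG\operatorname{tr}[r(\sigma^-X_i-\sigma^-\star X_i)]\,\partial_\alpha+\text{c.c.}\big\}\partial_i\\
&+\tfrac12\sum_{ij}\operatorname{tr}\big[r\big(\mathcal L_\alpha^\dagger(X_i\star X_j)-2X_i\star\mathcal L^\dagger_\alpha X_j\big)\big]\,\partial_i\partial_j ,
\end{aligned}\tag{A2}
$$

where $\mathcal L^\dagger$ denotes the Heisenberg-picture generator. Covariance of $D$ follows from that of $E$.

At fixed $M$, excitations are created at a bounded rate. All photon moments are therefore finite, which justifies these manipulations. Since $r$ is bounded,

$$
\mathcal G|\alpha|^{2k}\le-k\kappa|\alpha|^{2k}+C_k(1+|\alpha|^{2k-1}),
$$

so the moments of $\alpha$ are bounded uniformly in $t$ and $M$.

## Appendix B: Confinement and Photon Detection

Take $f=\phi(\eta M(V-V_*))$ with $\phi(u)=1/(1+e^{-u})$. This function satisfies $|\phi''|,|\phi'''|\le C\phi'$ and $\phi'(u+u')\le e^{|u'|}\phi'(u)$. For $0<\eta\le1$, Eq. (5) gives

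$$
(\partial_t+\mathcal G)f\le\eta M\phi'\,\big[\partial_tV+v\cdot\nabla V+C\eta+C/M\big].
$$

For small fixed $\eta$ and large $M$, the bracket is negative where $|V-V_*|\le w$. Elsewhere it is bounded and $\phi'\le e^{-\eta Mw}$. Integrating in time, and using $f\ge1/2$ for $V\ge V_*$, proves Eq. (7).

By Hoeffding's inequality and the Gaussian tail of $\alpha$, our initial states lie in any fixed ball around $x(0)$ except with probability $Ce^{-cM}$. Let $x(t)$ solve Eq. (6). Apply the lemma to $V=e^{-lt}|x-x(t)|^2$, smoothly capped at a constant, with $l$ larger than twice the local Lipschitz constant of $v$. This extends the concentration to any fixed time.

Once $x(t)$ has entered a small sublevel set of a local Lyapunov function, a second application confines the distribution there until time $e^{cM}$. By the moment bound of Appendix A and the Cauchy-Schwarz inequality, test functions can then be cut off outside a small neighborhood at an exponentially small cost. We leave these cutoffs implicit below.

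Averages in the state after a detection, $\rho'=a\rho a^\dagger/N$, follow from the product rules of Appendix A:

$$
\langle f\rangle'=\frac{\langle\mathcal Jf\rangle}{\langle\mathcal J1\rangle},\qquad \mathcal J=n-\frac{1+\alpha\partial_\alpha+\alpha^*\partial_{\alpha^*}}M+\frac{\partial_\alpha\partial_{\alpha^*}}{M^2}.\tag{B1}
$$

Applying this to a smooth cutoff shows that $\rho'$ is also confined whenever $N\ge1$. Equation (3) becomes $g^{(2)}(t)=N'(t)/N(t_w+t)$, where $N'$ is the photon number evolved from $\rho'$.

## Appendix C: Correlations in the Condensate

Choose $\mathsf W>0$ with $A^T\mathsf W+\mathsf WA=-\mathbb 1$, and let $V=y^T\mathsf Wy$. Near the condensate, $v\cdot\nabla V\le-cV$, so Appendix B applies. Equation (5) and Young's inequality give

$$
\mathcal GV^k\le-cV^k+C_kM^{-k}.
$$

Hence $\langle|y|^2\rangle=O(M^{-1})$ and $\langle|y|^4\rangle=O(M^{-2})$ after a time $C\ln M$.

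Let $m_j=\langle y^{\otimes j}\rangle$. By covariance, the coefficients of $v$ and $D$ acting on functions of $y$ are smooth functions of $y$ alone. Expanding them about $y=0$ gives, in turn,

$$
\begin{aligned}
\dot m_1&=Am_1+O(M^{-1}),\\
\dot m_3&=A^{(3)}m_3+O(|m_1|/M+M^{-2}),\\
\dot m_2&=Am_2+m_2A^T+2\bar D/M+O(|m_3|+|m_1|/M+M^{-2}).
\end{aligned}
$$

Here $A^{(3)}$ is the sum of $A$ acting on each tensor factor. All three linear parts are stable. After a further time $C\ln M$, therefore,

$$
m_1=O(M^{-1}),\qquad m_3=O(M^{-2}),\qquad m_2=\mathsf C/M+O(M^{-2}).\tag{C1}
$$

Keeping one more order in the first equation gives

$$
\dot m_1=Am_1+\mathsf k/M+O(M^{-2}),\tag{C2}
$$

where the constant vector $\mathsf k$ depends only on $v$, $D$ and $\mathsf C$.

Equation (B1) can be written as

$$
\langle f\rangle'-\langle f\rangle=\frac{\operatorname{Cov}(n,f)-M^{-1}\langle(\alpha\partial_\alpha+\alpha^*\partial_{\alpha^*})f\rangle+O(M^{-2})}{\bar n+O(M^{-1})}.
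$$

Taking $f=y^{\otimes2}$, $y^{\otimes3}$ and $|y|^4$ shows that these averages change only by $O(M^{-2})$. At the fixed point, $(\alpha\partial_\alpha+\alpha^*\partial_{\alpha^*})y=\Theta$, so taking $f=y$ gives

$$
m_1'-m_1=\frac{\mathsf Ce_n-\Theta}{M\bar n}+O(M^{-2}).
$$

Thus $\rho'$ satisfies Eq. (C1) from the outset and obeys Eq. (C2) with the same $\mathsf k$. The difference $m_1'-m_1$ then evolves with $e^{At}$, up to $O(M^{-2})$ uniformly in time. Dividing its $n$ component by $\bar n+O(M^{-1})$ proves Result 1.

## Appendix D: Phase Diagram

Write $\varrho=\varrho_p+\varrho^\perp$, where both blocks of $\varrho^\perp$ are traceless. We use the coordinates $n$, $q$ and $\xi=(\Pi,\varrho^\perp)$.

At $\gamma=n=0$, the matrix $J=\partial\dot\xi/\partial\xi$ is block triangular. One block is $\mathcal V$ acting on $\varrho^\perp$. Since $\Pi$ is a projective coordinate for $\dot u=Lu$, the other block has eigenvalues $\mu_j-\mu$ and their conjugates, where $\mu_j$ are the remaining eigenvalues of $L$. Hence $J$ is stable.

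Substituting $\Gamma_\uparrow=\gamma p+\kappa\bar n$ solves $\dot q=0$. Because $J$ is invertible and $\partial_p\operatorname{Re}\mu\ne0$, the implicit function theorem solves $\dot\xi=0$ and $\operatorname{Re}\Lambda=0$ analytically for $(\xi,p)$. The resulting $r$ is positive, being close to the full-rank state $\varrho_{p_c}$. The physical part of the family is that with $\bar n>0$ and $\Gamma_\uparrow,\Gamma_\downarrow\ge0$.

Now linearize at fixed rates and eliminate $\delta\xi$ using $(s-J)^{-1}$. This expresses the variation of $2\operatorname{Re}\Lambda$ as $B_2(s)\delta q-B_1(s)\delta n$, with $B_{1,2}$ analytic in a fixed disk around $s=0$. Together with Eq. (9), we obtain

$$
\begin{pmatrix}s+\bar nB_1(s)&-\bar nB_2(s)\\ \kappa-\gamma&s+\gamma\end{pmatrix}\begin{pmatrix}\delta n\\ \delta q\end{pmatrix}=0 .\tag{D1}
$$

The determinant $\mathcal P(s)$ of this matrix satisfies $\det(s-A)=\det(s-J)\,\mathcal P(s)$, and equals $s(s+\gamma)$ at $\bar n=0$. By Weierstrass preparation, $\mathcal P=UQ$, where $Q$ is a monic quadratic in $s$ and $U$ is nonvanishing. Both are analytic in the parameters, and $U=1$ at $\bar n=0$.

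The linear coefficient of $Q$ equals $\gamma$ at $\bar n=0$, so it can be written as $\gamma+b_1\bar n$. Moreover,

$$
Q(-\gamma)=(\kappa-\gamma)\,b_2\bar n,\qquad b_2=B_2(-\gamma)/U(-\gamma).
$$

These two facts determine $Q$ and prove Eq. (12). The other eigenvalues of $A$ stay close to those of $J$. Since $\bar nB_2\ne0$, the matrix in Eq. (D1) never vanishes. A double root therefore has only one eigenvector.

At $\gamma=0$, compare $UQ$ with $\mathcal P=s^2+\bar n[sB_1+\kappa B_2]$ to first order in $\bar n$. The terms of order $s^0$ and $s^1$ give

$$
b_2=B_2(0),\qquad b_1=B_1(0)+\kappa B_2'(0).\tag{D2}
$$

To evaluate these, take a perturbation proportional to $e^{st}$ with real $s$. Equation (8) gives $(s+\mu-\mathcal V)\delta\Pi=-\delta\Lambda\,\Pi_0-iG[\sigma^+,\delta\varrho]$. The resolvent identity then yields

$$
\delta\Lambda=-\frac{K_{\delta\varrho}(\mu+s)}{1+[K_\varrho(\mu+s)-K_\varrho(\mu)]/s}.\tag{D3}
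$$

For $\delta n=0$, we have $\delta\varrho=(r_e-r_g)\delta q$ at every $s$. For $\delta q=0$ and $s=0$, the identity $\operatorname{tr}PY(\Pi_0)=-\kappa$ gives $\delta\varrho=(r_g-r_e+h)\delta n$. Inserting these into Eqs. (D3) and (D2) proves Eq. (13). In particular, $b_2=2\partial_p\operatorname{Re}\mu>0$.

For the example (17), set $2\eta=\tanh(\Delta/2T)$. At $\kappa=0$ and $p=1/2$, the two transitions at $\pm\Delta$ have ground-minus-excited populations $\pm\eta$. Thus

$$
K_\varrho(s)=\frac{-2iG^2\eta\Delta}{(s+\lambda)^2+\Delta^2}.
$$

Choosing $\delta=S\eta\Delta/\lambda$ gives $\mu=0$ and $\mathcal Z=1/(1+i\zeta)$. The field transfers population on the two transitions at rates $\pm S\eta$ per unit $n$. Hence $K_h(0)=-(2S/\lambda)K_\varrho(0)$, which gives Eq. (17).

The two other roots of the dispersion relation solve

$$
s^2+(2\lambda+i\delta)s+\lambda^2+\Delta^2+2i\lambda\delta=0 .
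$$

They are damped at $\delta=0$. They are never imaginary, since the imaginary part of the equation would force $s=-i\delta$ and the real part would then read $\lambda^2+\Delta^2=0$. The hypothesis of Result 2 therefore holds for every $G>0$.

## Appendix E: Decondensation Threshold

Let $\epsilon=\operatorname{Re}\mu=O(M^{-1/2})$. The amplitude of the critical mode is

$$
z=\mathcal Z[\alpha+\operatorname{tr}Xr],\qquad X=-iG(\mu-\mathcal L_0^\dagger)^{-1}\sigma^- .
$$

Under Eq. (6), it obeys $\dot z=\mu z-\mathcal Z\alpha K_{\varrho-r_0}(\mu)$ exactly.

Write $u=z(1,\Pi_0)+u'$ and $\varrho=r_0+|z|^2h_0+w$. In this appendix $y=(u',w)$ and $R=|z|+\|y\|^{1/2}$. Replacing $z$ by $z[1+\mathcal ZK_{\mathcal L_0^{-1}w}(\mu)]$ cancels the term bilinear in $z$ and $w$, and leaves

$$
\begin{aligned}
\dot z&=\big[\mu-\mathcal ZK_{h_0}(\mu)|z|^2\big]z+O(R^4+|\epsilon|R^3),\\
\dot y&=A_sy+O(R^3+|\epsilon|R^2).
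\end{aligned}\tag{E1}
$$

The matrix $A_s$ is stable, and we take $\|\cdot\|$ to be a quadratic Lyapunov norm for it.

For odd $k$, let $V_k=|z|^{2k}+\|y\|^{k+1}$. For small $R$, Eq. (E1) gives

$$
v\cdot\nabla V_k\le-cR^{2k+2}+C|\epsilon|R^{2k}.
$$

The initial mean-field trajectory has $\alpha=0$ and tends to $r_0$, so Appendix B applies with $V_1$. For $k\ge3$, the other terms of Eq. (5) are $O(M^{-1}R^{2k-2})$ and $O(M^{-2}(R+M^{-1/2})^{2k-4})$. Young's and Jensen's inequalities then give

$$
\partial_t\langle V_k\rangle\le-c\langle V_k\rangle^{1+1/k}+CM^{-(k+1)/2}.
$$

After a time of order $\sqrt M$, therefore, $\langle V_k\rangle=O(M^{-k/2})$. Taking $k$ large, we can bound any prescribed finite set of moments of $Z=M^{1/4}z$ and of $M^{1/5}R$.

For a smooth radial function $f(Z)$ with polynomially bounded derivatives, Eqs. (5) and (E1) now imply

$$
\sqrt M\langle\mathcal Gf\rangle=\langle\mathcal Af\rangle+o(1),\qquad \mathcal A=(\theta-\nu|Z|^2)(Z\partial_Z+Z^*\partial_{Z^*})+D_0\,\partial_Z\partial_{Z^*}.\tag{E2}
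$$

Indeed, the rotational terms annihilate $f$, and the drift error is of order $M^{3/4}R^4$, hence $O(M^{-1/20})$ on average. Covariance excludes the terms $\partial_Z^2$ and $\partial_{Z^*}^2$ at the origin.

To identify $D_0$, evaluate $M\partial_t\langle|z|^2\rangle$ at threshold in the state $|0\rangle\langle0|\otimes r_0^{\otimes M}$, using the original linear $z$. By Eq. (5), this is $D_0+O(M^{-1/2})$. In the same state, Eq. (1) gives zero derivative for $a^\dagger a$ and for all purely molecular observables. For $a^\dagger X_m$ it gives $ig\operatorname{tr}(r_0\sigma^+X)$. Thus

$$
D_0=2|\mathcal Z|^2\operatorname{Re}\big[iG\operatorname{tr}(r_0\sigma^+X)\big],
$$

which is Eq. (18). At threshold, the emission spectrum exceeds the absorption spectrum by $\kappa$. The latter is nonnegative, being the spectrum of a stationary correlation function. Hence $D_0\ge\kappa|\mathcal Z|^2>0$.

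The operator $\mathcal A$ generates an ergodic gradient diffusion in a quartic potential. Its semigroup $e^{\tau\mathcal A}$ preserves smooth functions with polynomially bounded derivatives, locally uniformly in $\tau$ [21]. Applying Eq. (E2) to $e^{(T-\tau)\mathcal A}f$ and integrating over $\tau$ gives

$$
\langle f\rangle_{t+T\sqrt M}=\langle e^{T\mathcal A}f\rangle_t+o(1).\tag{E3}
$$

Letting $M\to\infty$ and then $T\to\infty$, with the moment bounds above, shows that $\langle f\rangle_{t_w}$ tends to the stationary average. Since $\sqrt M n=|Z|^2+o(1)$ in the required moments, this proves the first limit in Eq. (19), with $I=|Z|^2$.

In particular, $\langle\mathcal J1\rangle$ is of order $M^{-1/2}$. Equation (B1) and Hölder's inequality, using larger $k$, then give $\langle V_k\rangle'=O(M^{-k/2})$ and

$$
\langle f\rangle'=\frac{\langle|Z|^2f\rangle}{\langle|Z|^2\rangle}+o(1).
$$

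Applying Eq. (E3) to $\rho'$ proves the second limit, and with it Result 3.

Equation (E1) also shows that the slow eigenvalues of Result 2 are visible in $\Xi$. Fix $\kappa$ and $\gamma$ with $\nu>0$, and let $\bar n\to0$. Use as coordinates $|z|$ and $y$ rotated by the phase of $z$. Then $A$ and $\bar D$ stay bounded, and $\bar D_{|z||z|}\to D_0/4$. A single eigenvalue, asymptotic to $-2\nu\bar n$, tends to zero, and its left and right eigenvectors tend to the $|z|$ direction. The equation for $\mathsf C$ gives this mode the limiting weight $D_0/2\nu$ in $\bar n^2\Xi$. The slow part of $\Xi$ is analytic in $\bar n$ along the stable branch emerging from threshold, so it can vanish identically in $t$ only at isolated values of $\bar n$.
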